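\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Piv}{\mathsf{Piv}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Side}{\mathsf{Side}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
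\numberwithin{equation}{section}

\title{A sharp mixing threshold for spin systems\\ on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nearest-neighbour Glauber dynamics on the torus of side $N$ in dimension $d\geq2$, when the edges follow dynamical percolation with density $p$ and speed $\lambda$. Stauffer and Vavtar proved logarithmic mixing for $p<p_c(d)$, provided that $\lambda$ is small in terms of the interaction. For every $\lambda>0$, we determine the density up to which logarithmic mixing holds for all interactions. It is the survival threshold $p_*(\lambda)$ of an explicit infection process. Below it, every spin system mixes in time of order $\log N$, with constants that depend neither on the spins nor on the temperature. Above it, a ferromagnetic lattice gas with periodic couplings has mixing time at least $e^{cN}$, and has two invariant measures on $\Z^d$. Moreover, $p_*(\lambda)$ is bounded away from $0$ and from $p_c(d)$, uniformly in $\lambda$. Thus phase transitions occur on subcritical dynamical percolation, at every positive speed, although all clusters are finite at all times.
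\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\geq2$, and let $G=(V,E)$ be either $\Z^d$ or the torus $\T_N^d=(\Z/N\Z)^d$. In \textit{dynamical percolation} with density $p\in(0,1)$ and speed $\lambda>0$, the edges are resampled independently at rate $\lambda$. A resampled edge becomes open with probability $p$ and closed otherwise. We write $\eta_t\in\{0,1\}^E$ for the configuration at time $t$, and $p_c=p_c(d)$ for the critical probability of bond percolation on $\Z^d$. The environment is called stationary if $\eta_0$ is a bond percolation of density $p$.

Let $S$ be a finite set and let $\Phi=\{\Phi_e:e\in E\}$ be a collection of symmetric functions $\Phi_e:S\times S\to\R$. The \textit{$\Phi$-spin system on dynamical percolation} of Stauffer and Vavtar \cite{SV} is the Markov process $(\sigma_t,\eta_t)_{t\geq0}$ in which each site $x$, at rate $1$, takes a new spin $s\in S$ with probability proportional to
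\begin{equation}\label{eq:update}
\exp\Big(-\sum_{y:xy\in E}\eta_t(xy)\,\Phi_{xy}(s,\sigma_t(y))\Big).
\end{equation}
On the torus this chain is irreducible. In general it is not reversible, and no formula is known for its invariant measure $\pi$.

One example will play a special role. Given couplings $J:E\to[0,\infty)$ and $\beta>0$, the \textit{lattice gas} is the two-state system in which an updated site $x$ becomes occupied with probability
\begin{equation}\label{eq:gas}
\frac{1}{1+e^{-\beta(h(x)-3)}},\qquad h(x):=\sum_{y:xy\in E}\eta_t(xy)\,J_{xy}\,\1_{\{y\text{ is occupied}\}},
\end{equation}
and vacant otherwise. This is the Ising ferromagnet in occupation variables, and the number $3$ only fixes the unit of energy. When $q=e^{3\beta}$ is an integer, it is obtained from the $\Phi$-spin system
\begin{equation}\label{eq:gas_potential}
S=\{\star,1,\ldots,q\},\qquad \Phi_e(s,s')=-\beta J_e\1_{\{s=s'=\star\}}
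\end{equation}
by calling a site occupied if its spin is $\star$.

\paragraph{Mixing time and main result.}
For $\kappa\in(0,1/2)$, let $t_\mix^{(N)}(\kappa)$ be the first time at which the law of $(\sigma_t,\eta_t)$ on $\T_N^d$ is within total variation distance $\kappa$ of $\pi$, from every initial state. Theorem 1.1 of \cite{SV} states that if $p<p_c$, then there is $\lambda_0>0$, depending on the potentials, such that $t_\mix^{(N)}(\kappa)$ is of order $\lambda^{-1}\log N$ for $\lambda<\lambda_0$. It assumes that Glauber dynamics on subgraphs of bounded size mixes in bounded time, which is automatic when only finitely many different potentials occur.

That paper is motivated by the question, asked there for the Ising model, of whether the transition from logarithmic to exponential mixing can take place on subcritical dynamical percolation. Since $\lambda_0$ depends on the temperature, its theorem does not say what happens when $\lambda$ is fixed and the temperature is lowered. In a frozen subcritical environment there is no phase transition, because the clusters are finite and do not interact. One might therefore expect $p_c$ to be the relevant threshold at every speed. We show that it is not, and we identify the correct one.

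Define the \textit{infection} $\xi_t\subseteq V$ by the following rule: each site is updated at rate $1$, and is infected after the update if and only if an open edge joins it to an infected site. On $\Z^d$, with $\xi_0=\{0\}$ and a stationary environment, put
$$\theta_t(p):=\P(\xi_t\neq\emptyset),\qquad p_*(\lambda):=\inf\big\{p\in(0,1):\lim_{t\to\infty}\theta_t(p)>0\big\},$$
with $\inf\emptyset=1$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $\lambda>0$ and $\kappa\in(0,1/2)$.
\begin{itemize}
\item[(i)] If $p<p_*(\lambda)$, there are $C$ and $N_0$, depending only on $d,p,\lambda,\kappa$, such that for all $N\geq N_0$, all finite $S$ and all $\Phi$,
$$C^{-1}\log N~\leq~t_\mix^{(N)}(\kappa)~\leq~C\log N.$$
On $\Z^d$, every $\Phi$-spin system has a unique invariant measure.
\item[(ii)] If $p>p_*(\lambda)$, there are periodic couplings $J:E(\Z^d)\to\{0,2,4\}$ and $\beta_0,c>0$ such that, for every $\beta\geq\beta_0$, the lattice gas satisfies
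$$t_\mix^{(N)}(\kappa)~\geq~e^{cN}$$
for all large multiples $N$ of the period, and has at least two invariant measures on $\Z^d$. When $e^{3\beta}$ is an integer, the same holds for the $\Phi$-spin system \eqref{eq:gas_potential}.
\end{itemize}
\end{theorem}

The second result places this threshold strictly inside the subcritical phase of percolation.

\begin{theorem}\label{thm:threshold}
For each $d\geq2$ there is $\delta_d>0$ such that
$$\delta_d~\leq~p_*(\lambda)~\leq~p_c-\delta_d\qquad\text{for all }\lambda>0.$$
\end{theorem}

Part (i) of Theorem \ref{thm:main} covers the Ising and Potts models at all speeds, uniformly in the temperature. Part (ii) gives the following transitions on subcritical dynamical percolation.

\begin{corollary}\label{cor}
Let $p_c-\delta_d<p<p_c$ and $\lambda_1>0$, and let $J,\beta_0$ be given by Theorem \ref{thm:main}(ii) at speed $\lambda_1$. Let $N$ run through the multiples of the period.
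\begin{itemize}
\item[(a)] At speed $\lambda_1$, the mixing time of the lattice gas is of order $\log N$ if $\beta<1/(2d)$, and is at least $e^{cN}$ if $\beta\geq\beta_0$.
\item[(b)] Fix $\beta\geq\beta_0$ with $e^{3\beta}$ an integer. The mixing time of the system \eqref{eq:gas_potential} is of order $\log N$ at all sufficiently small speeds, and is at least $e^{cN}$ at speed $\lambda_1$.
\end{itemize}
\end{corollary}

So speeding up the environment can slow down mixing from logarithmic to exponential. In particular, the constant $\lambda_0$ of \cite{SV} cannot be chosen independently of the potentials.

\begin{remark}
Theorem \ref{thm:main} is sharp for the class of systems studied in \cite{SV}, but it does not locate the transition of each member of the class. The couplings in part (ii) depend on $p$ and $\lambda$, and are not translation invariant. We do not decide whether the homogeneous zero-field Ising model orders for some $p\in(p_*(\lambda),p_c)$. We also leave open the case $p=p_*(\lambda)$, and we do not claim that the exponent $N$ in part (ii) is optimal.
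\end{remark}

\paragraph{Discussion of the proof.}
An update forgets the old spin and reads only the neighbours across open edges. Hence the disagreement between two copies of any spin system is dominated by the infection. Part (i) therefore reduces to showing that the infection dies out exponentially fast for every $p<p_*(\lambda)$. We use a decision tree inequality, which requires the influence of the site clocks to be bounded by the derivative in $p$. Updates that help the infection can be charged to pivotal edges. Updates that harm it are handled by slowing down all the clocks slightly as $p$ increases, which does not move the threshold.

For part (ii), the difficulty is that the infection is not bistable: one particle can invade the empty state. Also, there is no Gibbs measure to provide a bottleneck. We cut the lattice into long boxes, called cells, inside which the lattice gas at low temperature imitates the infection. A block construction shows that, for any $p>p_*(\lambda)$, a cell stays occupied for a very long time, so that it stores one bit. Each cell has one site, its gate, which is joined by weak edges to the cell to its east and to the cell to its north. Two weak edges together can make the gate occupied, but one alone has no effect. Although the potentials are symmetric, the interaction between cells is therefore one-way: an empty cell is refilled only when its eastern and northern neighbours are both occupied. For this rule both the full and the empty state are stable, as we show by a contour argument.

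\paragraph{Related works.}
Dynamical percolation goes back to H\"aggstr\"om, Peres and Steif \cite{HPS}, and the study of mixing in this environment began with the random walk \cite{PSS}. For spin systems, the only earlier mixing results that we know of are those of \cite{SV}. The contact process on dynamical percolation was introduced by Linker and Remenik \cite{LR}; see also \cite{HUVV,SS}. The closest precedent for the upper bound in Theorem \ref{thm:threshold} is the result of Deshayes and Marchand \cite{DM} that this contact process can survive slightly below $p_c$. Our infection is a different process, with no infection rate to tune.

Several of our tools are borrowed. Tracing updates backwards in time is standard for Glauber dynamics; see \cite{LS}. The decision tree method is that of \cite{OSSS,DRT}, and we use its two-function form in the manner of Hutchcroft \cite{H}. Related sharpness results for particle systems are in \cite{BDM,CS}; we give a direct proof because we must vary $p$ alone. The block construction adapts that of Bezuidenhout and Grimmett \cite{BG}, which was carried out for contact processes in evolving environments in \cite{SS}. The rule followed by the cells is the sexual reproduction rule of Durrett and Gray \cite{D}. Its stability rests on Toom's argument \cite{T}, and our contours are a form of the Toom cycles of Swart, Szab\'o and Toninelli \cite{SST}. In the physics literature, Stahl, Lake and Khemani \cite{SLK} realize Toom-like dynamics in a different nonequilibrium Ising model.

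\section{Preliminaries}\label{sec:prelim}

We collect here two constructions of the infection and two general estimates. For Poisson processes we use the Mecke formula, the formula for the derivative with respect to the intensity, and the Harris--FKG inequality; see \cite[Chapters 4, 19 and 20]{LP}.

\paragraph{The additive representation.}
Give each site a Poisson process of \textit{rings} of rate $1$. Give each edge a Poisson process of \textit{marks} of rate $\lambda$, each of which is opening with probability $p$ and closing otherwise. For a stationary environment we add one such mark at time $0$ to each edge. The \textit{current mark} of an edge is its most recent one.

A \textit{path} is a right-continuous step function $\gamma:[s,t]\to V$ with the following two properties for all $u\in(s,t]$. The site $\gamma(u-)$ does not ring at time $u$. If $\gamma(u)\neq\gamma(u-)$, then $\gamma(u)$ rings at time $u$ and is joined to $\gamma(u-)$ by an edge that is open at that time. The set $\xi_t$ consists of the endpoints of the paths that start in $\xi_0$ at time $0$. Followed backwards, a path waits at its site until it meets a ring, and then crosses an open edge.

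On $\Z^d$ with a stationary environment, let $\rho_t$ be the probability that some path from time $0$ ends at the origin at time $t$.

\paragraph{The monotone representation.}
Alternatively, give each site \textit{up rings} and \textit{down rings}, each of rate $1$. At an up ring, the site becomes infected if it has an open edge to an infected site. At a down ring, it is cured if it has no such edge. Otherwise nothing happens. The flip rates are the same as before. Now the whole trajectory of $(\xi_t,\eta_t)$ is increasing in the initial state, the up rings and the opening marks, and decreasing in the down rings and the closing marks. Hence increasing events of the trajectory are positively correlated.

In either representation, the infection \textit{restricted} to $\Lambda\subseteq V$ is obtained by keeping all sites outside $\Lambda$ healthy. It uses only the rings and marks inside $\Lambda$, and it increases with $\Lambda$.

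\paragraph{Finite speed of propagation.}
A \textit{chain} with $k$ steps is a nearest-neighbour walk $x_0,\ldots,x_k$ together with rings of $x_1,\ldots,x_k$ at increasing times. In a time interval of length $t$, the expected number of such chains from a given site is
\begin{equation}\label{eq:speed}
\frac{(2dt)^k}{k!},\qquad\text{which is at most }e^{-k}\text{ if }k\geq2e^2dt.
\end{equation}
The same bound holds backwards in time. In particular, at a fixed time, local probabilities on $\T_N^d$ converge to those on $\Z^d$.

\paragraph{Two general estimates.}
The first is the two-function inequality of \cite{OSSS}. The second is a version of Toom's contour estimate that applies to periodic systems. Both are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:osss}
Let $f,g$ be $\{0,1\}$-valued functions of finitely many independent random variables $X_i$. Let $\Inf_i$ be the probability that $f$ changes when $X_i$ is resampled. Suppose that an algorithm determines $g$ by querying the variables one at a time, and queries $X_i$ with probability $\delta_i$. Then $\Cov(f,g)\leq\sum_i\delta_i\Inf_i$.
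\end{lemma}

\begin{lemma}\label{lem:toom}
Let $k\leq3$ and $A_1,A_2\subseteq\{-1,0,1\}^k$. Suppose that a linear function $\varphi$ satisfies $\varphi\geq1$ on $A_1$ and $\varphi\leq-1$ on $A_2$. For every $\alpha>0$ there is $\delta>0$ with the following property. Let $D\geq1$ be an integer, let $\Gamma\subset\Z^k$ be finite, and let $\cF\subseteq\cV\subseteq\Z^k$ be random sets such that:
\begin{itemize}
\item[(T1)] the points of $\cV$ have (random) ranks taking finitely many real values, and for each $w\in\cV\setminus\cF$ and $i=1,2$, the set $\cV\cap(w+A_i)$ contains a point of smaller rank than $w$;
\item[(T2)] $\P(K\subseteq\cF)\leq\delta^{|K|}$ for every $K\subset\Z^k$ of $\ell^\infty$-diameter at most $D$;
\item[(T3)] every point of $\cF$ can be moved into $\Gamma$ by a translation that preserves $\cF$.
\end{itemize}
Then $\P(w\in\cV)\leq\alpha+|\Gamma|e^{-2D}$ for every $w\in\Z^k$.
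\end{lemma}

\paragraph{Notation.}
We write $Q_r(x)=x+[-r,r]^d$ and $Q_r=Q_r(0)$, and $\partial Q_L$ for the set of sites with $\|x\|_\infty=L$. Boxes are understood as sets of lattice points. The positive constants $c,C$ may change from line to line, and never depend on $N$.

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:fast}

This section uses the additive representation. Its main content is the following statement.

\begin{proposition}\label{prop:sharp}
If $p<p_*(\lambda)$, there are $c,C>0$ such that $\rho_t\leq Ce^{-ct}$ for all $t\geq0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The mixing time is at least that of the environment, which is of order $\lambda^{-1}\log N$; see \cite[Lemma 2.1]{SV}.

For the upper bound, start one copy from an arbitrary state and another from $\pi$. Use the same rings, the same marks, and the same uniform variables to sample from \eqref{eq:update}. The environment of the second copy is stationary. With probability at least $1-dN^de^{-\lambda t}$, every edge has a mark in $(0,t]$, and then the two environments agree from time $t$ on. After that time, a ring at $x$ produces a disagreement only if there is a disagreement across an open edge at $x$. So a disagreement at $x$ at time $2t$ implies that a path from time $t$ ends at $(x,2t)$. If $t\leq N/(8e^2d)$, then by \eqref{eq:speed} this event has probability at most $\rho_t+e^{-N/4}$. The two copies therefore differ at time $2t$ with probability at most
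$$dN^de^{-\lambda t}+N^d\big(Ce^{-ct}+e^{-N/4}\big).$$
This is less than $\kappa$ when $t$ is a large enough multiple of $\log N$ and $N$ is large. None of the constants involve $S$ or $\Phi$.

On $\Z^d$, an invariant measure exists by compactness, and its edge marginal must be the product measure. Two invariant measures can thus be coupled with equal environments. The spins at a given site then differ at time $t$ with probability at most $\rho_t\to0$, so the two measures coincide.
\end{proof}

We prove Proposition \ref{prop:sharp} in the next two subsections. Fix $p_0<p_*(\lambda)$ and $0<a<p_0<b<p_*(\lambda)$. We work on $\T_N^d$ with $p\in[a,b]$ and a stationary environment, and we multiply the rates of all rings and marks by a factor $v\in[1/2,1]$. Constants depend only on $d,\lambda,a,b$.

\subsection{Pivotal marks and rings}

Let $f_n$ be the indicator that the infection started from the origin is alive at time $n$, and let $F_n=F_n(p,v)=\E f_n$. Fix $n\geq1$, write $f=f_n$, and let $\omega$ be the configuration of rings and marks in $[0,n]$. The function $f$ is increasing in the values of the marks. Call a mark \textit{pivotal} if changing its value changes $f$, and let $\Piv$ be the expected number of pivotal marks, including those at time $0$.

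For a ring or a mark $z$, let $D_zf=f(\omega+z)-f(\omega)$. Let $R^\pm$ be the integral of $\E(D_zf)^\pm$ against the intensity measure of the rings. Define $M^\pm$ in the same way for the marks at positive times. Russo's formula, applied conditionally on the times of all rings and marks, and its Poisson analogue give
\begin{equation}\label{eq:russo}
\partial_pF_n=\Piv,\qquad v\,\partial_vF_n=R^+-R^-+M^+-M^-.
\end{equation}

\begin{lemma}\label{lem:pivotal}
We have $M^++M^-\leq\Piv$ and $R^+\leq C\,\Piv$.
\end{lemma}

\begin{proof}
Inserting a mark that repeats the present state of its edge has no effect. So if inserting a mark changes $f$, that mark is pivotal in the new configuration. The first bound follows from the Mecke formula.

By the same formula, $R^+$ is the expected number of \textit{essential} rings, meaning those whose deletion changes $f$ from $1$ to $0$. An essential ring $z=(x,t)$ must turn $x$ from healthy to infected, since otherwise deleting it could only enlarge the infection.

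Given $\omega$ and an essential ring $z=(x,t)$, go through the edges at $x$ that are open at time $t$, in a fixed order. Switch the current mark of each to a closing mark whenever this keeps $f=1$. Call the result $\tilde\omega$. By monotonicity, $z$ is still essential in $\tilde\omega$, and each of these marks that was not switched is pivotal in $\tilde\omega$. Thus, in $\tilde\omega$, the ring $z$ infects $x$ from some neighbour $y$, and the current mark $m$ of $xy$ is pivotal.

Once both endpoints of an open edge are infected, they stay infected until its next mark. Since $x$ is healthy just before time $t$, it follows that $z$ is the first ring of $x$ after $m$ at which $y$ is infected in $\tilde\omega$. So $z$ is determined by $\tilde\omega$, $m$ and the choice of the endpoint $x$. Then $\omega$ is determined by the set of switched edges. The map $(\omega,z)\mapsto(\tilde\omega,m)$ is therefore at most $2^{2d+1}$-to-one. It preserves the times of all rings and marks, and given these times, the probability of $\omega$ is at most $C$ times that of $\tilde\omega$. Summing over $(\omega,z)$ proves the second bound.
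\end{proof}

\subsection{A differential inequality}

Write $\Sigma_n=\sum_{k=0}^{n-1}F_k$, with $F_0=1$.

\begin{lemma}\label{lem:diff}
We have $nF_n\leq C\,\Sigma_n\,(\Piv+R^-)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:osss} to the following variables. For $0\leq k<n$, the variable $X_{x,k}$ lists the rings of the site $x$ in $(k,k+1]$, and $X_{e,k}$ lists the marks of the edge $e$ in that interval. The variable $X_{e,-1}$ is the mark of $e$ at time $0$.

\emph{Influences.} The influence of $X_{e,-1}$ is at most the probability that this mark is pivotal. Any other variable $X_i$ is a Poisson process with an intensity $\nu$ of total mass $|\nu|\leq\max(1,\lambda)$. Give its points independent uniform labels, and obtain $\omega_u$ from $\omega$ by deleting those with label greater than $u$. The law of $\omega_u$ has density at most $e^{|\nu|}$ with respect to that of $\omega$. By the Mecke formula,
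$$\Inf_i\leq2\P\big(f(\omega_0)\neq f(\omega_1)\big)\leq2\int_0^1\!\!\int\E|D_zf(\omega_u)|\,\nu(dz)\,du\leq C\int\E|D_zf|\,\nu(dz).$$
Summing over $i$ and using Lemma \ref{lem:pivotal}, we get $\sum_i\Inf_i\leq C(\Piv+R^-)$.

\emph{Queries.} For $1\leq s\leq n$, determine $f_s$ by following all paths backwards from time $s$. Query $X_{x,k}$ when a backward path occupies $x$ during $(k,k+1]$. When a backward path meets a ring, query the variables of the adjacent edges, going back in time until their current marks are found.

Thus $X_{x,k}$ is queried only if $k<s$ and the event $H_{x,k}$ occurs that some path runs from $\{x\}\times(k,k+1]$ to time $s$. This event requires a chain, possibly with no steps, from $x$ to some $y$ during $(k,k+1]$, and a path from $(y,k+1)$ to time $s$. These two requirements are independent, so \eqref{eq:speed} gives
$$\P(H_{x,k})\leq e^{2d}F_{s-k-1}.$$
The variable $X_{e,k}$ is queried only if, for some $j$ with $\max(k,0)\leq j<s$, the edge $e$ has no mark in $(k+1,j]$ and $H_{x,j}$ occurs for an endpoint $x$ of $e$. In a stationary environment, the times of the marks up to time $j$ are independent of $(\eta_t)_{t\geq j}$. So $X_{e,k}$ is queried with probability at most $C\sum_je^{-\lambda(j-k)/2}F_{s-j-1}$. For every variable, the sum over $s\leq n$ of its query probabilities is therefore at most $C\Sigma_n$.

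Finally, $\Cov(f_n,f_s)=F_n(1-F_s)\geq F_n(1-F_1)\geq cF_n$. Sum the inequality of Lemma \ref{lem:osss} over $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Set $u_n(p)=F_n(p,1-Kp)$, where $K\in(0,1/2)$ is a small constant, and now write $\Sigma_n(p)=\sum_{k<n}u_k(p)$. By \eqref{eq:russo} and Lemma \ref{lem:pivotal}, if $K$ is small enough then
$$u_n'~\geq~\Piv-2K(R^++M^+)+KR^-~\geq~c\,(\Piv+R^-).$$
Hence $u_n'\geq cnu_n/\Sigma_n$ by Lemma \ref{lem:diff}. In particular, all $u_n$ and $\Sigma_n$ are nondecreasing. For $a\leq p<p'\leq b$, integration gives
\begin{equation}\label{eq:int1}
u_n(p)~\leq~\exp\big(-c(p'-p)\,n/\Sigma_n(p')\big).
\end{equation}
Also $u_k'/k\geq c\,u_k/\Sigma_k\geq c\log(\Sigma_{k+1}/\Sigma_k)$ and $\Sigma_1=1$, so
\begin{equation}\label{eq:int2}
\sum_{k=1}^n\frac{u_k(b)}{k}~\geq~c\,(b-p)\log\Sigma_{n+1}(p).
\end{equation}
Let $N\to\infty$. Then \eqref{eq:int1} and \eqref{eq:int2} hold with $u_n(p)=\theta_{(1-Kp)n}(p)$.

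We conclude as in \cite{DRT}. Choose $p_0<p_1<p_2<b$. Since $b<p_*(\lambda)$, we have $u_k(b)\to0$, so \eqref{eq:int2} gives $\Sigma_n(p_2)=n^{o(1)}$. By \eqref{eq:int1}, the sequence $u_n(p_1)$ is summable, that is, $\Sigma_n(p_1)$ is bounded. A second use of \eqref{eq:int1} shows that $\theta_t(p_0)$ decays exponentially.

At density $p_0$, a union bound and translation invariance give $\rho_t\leq\E|\xi_t|$, where $\xi_0=\{0\}$. With $k=\lceil2e^2dt\rceil$, the bound \eqref{eq:speed} yields $\E|\xi_t|\leq(2k+1)^d\theta_t(p_0)+e^{-k}$. This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:slow}

Throughout this section $p>p_*(\lambda)$, so the infection survives with positive probability. Let $\P^+$ be the law of the lattice gas started with all sites occupied and all edges open. Let $\P^-$ be its law started with all sites vacant and all edges closed.

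\begin{proposition}\label{prop:two}
There are periodic couplings $J:E(\Z^d)\to\{0,2,4\}$, a box $B$ and $\beta_0,c>0$ such that the following holds for $\beta\geq\beta_0$ and all large multiples $N$ of the period. If $O_t$ is the event that $B$ contains an occupied site at time $t$, then on $\T_N^d$,
$$\P^+(O_t)\geq\tfrac9{10}\quad\text{and}\quad\P^-(O_t)\leq\tfrac1{10}\qquad\text{for all }t\leq e^{cN}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\bar d(t)$ be the largest total variation distance between the laws at time $t$ from two initial states. Then $\bar d(t)\geq4/5$ for $t\leq e^{cN}$. The function $\bar d$ is submultiplicative \cite[Section 4.4]{LevP}, and $\bar d(t_\mix^{(N)}(\kappa))\leq2\kappa$. If $(2\kappa)^k<4/5$, it follows that $k\,t_\mix^{(N)}(\kappa)>e^{cN}$. Decreasing $c$ gives the mixing bound.

Letting $N\to\infty$, we see that the two bounds of Proposition \ref{prop:two} hold on $\Z^d$ for all $t$. Subsequential limits of the time averages of the two laws are invariant measures. They give different probabilities to the local event that $B$ contains an occupied site. Both arguments apply equally to the system \eqref{eq:gas_potential}.
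\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The slow mixing statements follow from Theorems \ref{thm:main}(ii) and \ref{thm:threshold}, and the rest of (b) is \cite[Theorem 1.1]{SV}. For $\beta<1/(2d)$, use the coupling from the proof of Theorem \ref{thm:main}(i). Once the environments agree, an update creates a disagreement with probability at most $\beta$ times the number of disagreeing neighbours, because $J\leq4$. The expected number of disagreements then decays at rate at least $1-2d\beta$. The lower bound again comes from the environment.
\end{proof}

It remains to prove Proposition \ref{prop:two}. In Section \ref{sub:seeds} we show that a supercritical infection can be steered, and in Section \ref{sub:cell} that it lives for a long time in a long box. We define the couplings in Section \ref{sub:couplings}, and prove that both phases are stable in Section \ref{sub:stable}.

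\subsection{Renormalization: seeds and moves}\label{sub:seeds}

Given $r\geq1$, we say that there is a \textit{seed} at $x$ if all sites of $Q_r(x)$ are infected and all edges inside $Q_r(x)$ are open. Let $\mathrm P_r$ be the law of the process on $\Z^d$ started from a seed at the origin, with all other sites healthy and all other edges closed.

\begin{lemma}\label{lem:large}
As $r\to\infty$, $\mathrm P_r(\text{the infection dies out})\to0$.
\end{lemma}

\begin{proof}
Use the additive representation with a stationary environment. By ergodicity under translations, almost surely some site starts a surviving infection. So the infection started from $Q_k$ survives with probability tending to $1$ as $k\to\infty$.

Fix $k$, take $r>k$, and close at time $0$ all edges that are not inside $Q_r$. The resulting initial state lies below that of $\mathrm P_r$. The change affects an edge $e$ only until its first mark at a positive time. Let $D_e$ be the distance from $Q_k$ to $e$, and let $t_e=D_e/(2e^2d)$, where the $e$ in the denominator is Euler's number. The infection from $Q_k$ is unchanged unless some modified edge $e$ has no mark in $(0,t_e]$, or is reached by a chain from $Q_k$ by time $t_e$. By \eqref{eq:speed}, this has probability at most $\sum_e(\exp(-\lambda t_e)+|Q_k|\exp(-D_e))$. The sum is over the modified edges, so it tends to $0$ as $r\to\infty$.
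\end{proof}

For $L\geq r$, consider the infection restricted to $Q_{L+r}$. Let $\Top(L,s)$ be the event that at time $s$ it has a seed at a point of $Q_L$. Let $\Side(L,s)$ be the event that at some time in $[0,s]$ it has a seed at a point of $\partial Q_L$.

\begin{lemma}\label{lem:boundary}
For fixed $r$,
$$\limsup_{L,s\to\infty}\mathrm P_r\big(\Top(L,s)^c\cap\Side(L,s)^c\big)~\leq~\mathrm P_r(\text{the infection dies out}).$$
\end{lemma}

\begin{proof}
Use the additive representation. Let $\xi'$ be the infection restricted to $Q_L$, and set
$$Y=\int_0^{s-1}|\xi'_t\cap\partial Q_L|\,dt,\qquad Z=|\xi'_{s-1}|.$$
Let $\cG$ be generated by the rings and marks inside $Q_L$ up to time $s-1$. Given $\cG$, with probability at least $e^{-2dY}$ no site outside $Q_L$ rings before time $s-1$ while it has a neighbour in $\xi'$. In that case the unrestricted infection equals $\xi'$ up to time $s-1$. It then dies within one unit of time with probability at least $c^Z$, whatever the environment. Indeed, it suffices that the edges at the $Z$ infected sites close before any of their endpoints ring, and stay closed while each of these sites rings. Hence
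$$\mathrm P_r(\text{the infection dies out}\mid\cG)\geq c^{Y+Z}.$$
Along any sequence on which $L$ and $s$ increase to infinity, L\'evy's zero--one law shows that $Y+Z\to\infty$ almost surely on survival. So for every $M$,
\begin{equation}\label{eq:many}
\limsup_{L,s\to\infty}\mathrm P_r(Y+Z\leq M)\leq\mathrm P_r(\text{the infection dies out}).
\end{equation}

An infected site $x$ produces a seed at $x$ one unit of time later with probability bounded below, using only rings and marks in $Q_r(x)$. It suffices that the edges of this box open and stay open, and that its other sites then ring in order of distance from $x$, with no further rings. Disjoint boxes give independent trials. So there is $\gamma=\gamma(r)>0$ with the following property for the infection restricted to $Q_{L+r}$. Given the past up to time $t$, and a set $A\subseteq Q_L$ of sites infected at time $t$, the probability that no point of $A$ has a seed at time $t+1$ is at most $e^{-\gamma|A|}$.

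It follows at once that $\E[e^{\gamma Z};\Top(L,s)^c]\leq1$. For $u\in[0,1)$, let $Y_u$ be the sum of $|\xi'_{j+u}\cap\partial Q_L|$ over the integers $j\geq0$ with $j+u\leq s-1$. Conditioning successively at the times $j+u$ gives $\E[e^{\gamma Y_u};\Side(L,s)^c]\leq1$. Since $Y=\int_0^1Y_u\,du$, Jensen's inequality gives the same bound for $Y$. Therefore
$$\mathrm P_r\big(Y+Z>M,\ \Top(L,s)^c\cap\Side(L,s)^c\big)\leq2e^{-\gamma M/2}.$$
Combine this with \eqref{eq:many} and let $M\to\infty$.
\end{proof}

From now on we use the monotone representation. Given $L$, define the \textit{windows} $W_j$ and the region $\cR$ by
$$W_j=[7Lj-3L,7Lj+3L]\times[-L,L]^{d-1},\qquad\cR=[-5L,12L]\times[-3L,3L]^{d-1}.$$

\begin{lemma}\label{lem:move}
For every $\varepsilon\in(0,1)$ there are integers $r\leq L$ and a time $\tau>0$ with the following property. For each $x\in W_0$, the infection restricted to $\cR$ and started from a seed at $x$ alone has, with probability at least $1-\varepsilon$, a seed at a point of $W_1$ at time $\tau$.
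\end{lemma}

\begin{proof}
Let $\varepsilon'=\varepsilon/21$ and $\delta=(\varepsilon')^{d2^d}$. By Lemmas \ref{lem:large} and \ref{lem:boundary}, we can choose $r$ and $s_0\geq r$ such that
\begin{equation}\label{eq:both}
\mathrm P_r\big(\Top(L,s)^c\cap\Side(L,s)^c\big)<\delta^2\qquad\text{for all }L,s\geq s_0.
\end{equation}
By \eqref{eq:speed}, we can fix $L\geq s_0$ with $\mathrm P_r(\Side(L,2s_0))<\delta-\delta^2$. Then $\mathrm P_r(\Top(L,s)^c)<\delta$ for $s\in[s_0,2s_0]$. This probability is continuous in $s$ and tends to $1$, since an infection in a finite box dies out. Let $T>2s_0$ be the first time after $s_0$ at which it equals $\delta$. Positive correlations and \eqref{eq:both} give $\mathrm P_r(\Side(L,T)^c)\leq\delta$.

The events $\Top$ and $\Side$ are unions of $2^d$ and $d2^d$ increasing events respectively, one for each orthant of the cube or of a face. These pieces have equal probabilities by symmetry. Using positive correlations again, we find that for the infection restricted to $Q_{2L}$, each of the following events has probability at least $1-\varepsilon'$:
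\begin{itemize}
\item[(a)] at some time in $[0,T]$ there is a seed at a point of $\{L\}\times[0,L]^{d-1}$;
\item[(b)] for a given $s\in[T/2,T]$, at time $s$ there is a seed at a point of $[0,L]^d$.
\end{itemize}
The same holds for their reflections.

Now start from a seed at a point $x$ with $|x_i|\leq L$ for $i\geq2$. Apply (a), stopping at the first time $t\leq T$ at which the new seed appears. Then apply (b) twice with $s=T-t/2$. Each time, restart from the latest seed alone, which is allowed by monotonicity and the strong Markov property. Choose the reflections so that the coordinates $i\geq2$ always move towards $0$, and hence stay in $[-L,L]$. Let the first coordinate move, in all three steps, in the direction that points from $x_1$ to $7L$.

With probability at least $1-3\varepsilon'$, this gives a seed at time exactly $2T$, and the first coordinate has moved by an amount in $[L,3L]$. If its distance from $7L$ was $\ell$, it is now at most $\max(\ell-L,3L)$. Starting in $W_0$ we have $\ell\leq10L$, so seven such stages end in $W_1$. All the seeds used have first coordinate in $[-3L,10L]$, so all the boxes used lie in $\cR$. Take $\tau=14T$.
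\end{proof}

Translating and reflecting Lemma \ref{lem:move}, we obtain \textit{moves} from a seed in $W_j$ at time $n\tau$ to $W_{j+1}$ or $W_{j-1}$ at time $(n+1)\tau$. Given the starting point, the success of a move is an event of probability at least $1-\varepsilon$. It depends only on the rings and marks in that time interval and in the corresponding translate of $\cR$.

\subsection{Lifetime of a cell}\label{sub:cell}

For an integer $m\geq3$, define the \textit{cell}
$$B=[-5L,7Lm+5L]\times[-3L,3L]^{d-1}.$$
All moves between the windows $W_0,\ldots,W_m$ take place inside $B$. We say that the cell is \textit{lit} if there is a seed at a point of one of these windows.

\begin{lemma}\label{lem:life}
Let $\alpha>0$. If $\varepsilon$ is small enough, $r,L,\tau$ are as in Lemma \ref{lem:move}, and $m$ is large enough, then the following holds for the infection restricted to $B$. From any lit state, with probability at least $1-\alpha$, the cell is lit at all times $n\tau$ with $0\leq n\leq e^m$.
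\end{lemma}

\begin{proof}
Let $\psi:\Z\to\{0,\ldots,m\}$ be the even, $2m$-periodic function with $\psi(j)=j$ for $0\leq j\leq m$. Let $n_*$ be the first $n\leq e^m$ such that the cell is not lit at time $n\tau$. If there is no such $n$, put $\cV=\emptyset$. Otherwise put
$$\cV=\{(j,n):0\leq n<n_*,\text{ there is a seed in }W_{\psi(j)}\text{ at time }n\tau\}.$$
Let $\cF$ consist of those $(j,n)\in\cV$ for which a move from the lexicographically first such seed to $W_{\psi(j+1)}$ or to $W_{\psi(j-1)}$ fails.

If $(j,n)\in\cV\setminus\cF$, then both points $(j\pm1,n+1)$ belong to $\cV$. So (T1) of Lemma \ref{lem:toom} holds with rank $-n$, $A_1=\{(1,1)\}$, $A_2=\{(-1,1)\}$ and $\varphi(j,n)=j$. Condition (T3) holds with $\Gamma=[0,2m)\times[0,e^m]$.

Take $D=m$. On an interval of length $m$, the map $\psi$ is at most two-to-one. Moves from windows whose indices differ by at least $4$ use disjoint regions. So a set $K$ of diameter at most $D$ contains at least $|K|/8$ points whose moves use disjoint space-time regions. Conditioning successively at the times $n\tau$ gives $\P(K\subseteq\cF)\leq(2\varepsilon)^{|K|/8}$, which is (T2) for small $\varepsilon$.

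If the initial seed is in $W_{j_0}$, then $n_*$ exists if and only if $(j_0,0)\in\cV$. By Lemma \ref{lem:toom}, this has probability at most $\alpha/2+2m(e^m+1)e^{-2m}$, which is at most $\alpha$ for large $m$.
\end{proof}

\subsection{Construction of the couplings}\label{sub:couplings}

Let $a_1=7Lm+10L+1$ and $a_2=\cdots=a_d=6L+1$. The cells
$$B_z=B+(a_1z_1,\ldots,a_dz_d),\qquad z\in\Z^d,$$
partition $\Z^d$. Each has its own windows, obtained by translation. The \textit{gate} $g_z$ of $B_z$ is the translate of the point $(7Lm+5L,3L,0,\ldots,0)\in B$. Writing $\mathbf e_i$ for the coordinate vectors, we have $g_z+\mathbf e_i\in B_{z+\mathbf e_i}$ for $i=1,2$. Define
$$J_e=\begin{cases}4&\text{if both endpoints of $e$ lie in the same cell},\\2&\text{if $e$ joins $g_z$ to $g_z+\mathbf e_1$ or to $g_z+\mathbf e_2$, for some $z$},\\0&\text{otherwise.}\end{cases}$$
These couplings have period $a_1a_2$ in every direction. Call the edges with $J_e=2$ \textit{weak}. A site that is not a gate has at most one weak edge.

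Say that $x$ is \textit{supported} if $h(x)\geq4$. This happens exactly in the following two cases:
\begin{itemize}
\item an open edge joins $x$ to an occupied site of its own cell;
\item $x$ is a gate, and both its weak edges are open and lead to occupied sites.
\end{itemize}
Otherwise $h(x)\leq2$.

We construct the lattice gas from up and down rings, each carrying an independent uniform variable $U$. An up ring makes the site occupied if $U$ is at most the probability in \eqref{eq:gas}. A down ring makes it vacant if $U$ exceeds that probability. This construction is monotone in the initial state. Call a ring an \textit{error} if $U\notin(e^{-\beta},1-e^{-\beta})$. Apart from errors, an up ring occupies a supported site, a down ring vacates an unsupported site, and nothing else happens. So in the absence of errors, a cell follows the restricted infection, except that its gate may also be supported from outside. We use the words seed and lit for the lattice gas, with occupied in place of infected.

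The next lemma says that two lit cells relight the cell whose gate they share. Moving a seed to the gate costs a factor $e^{-O(\varepsilon m)}$, and the lifetime $e^m$ leaves room for enough attempts.

\begin{lemma}\label{lem:repair}
For every $\alpha>0$, we can choose $\varepsilon,r,L,\tau,m$, a time $\Theta$, and then $\beta_1$, so that the following holds for $\beta\geq\beta_1$. Take any initial state in which $B_z$ is lit, or in which both $B_{z+\mathbf e_1}$ and $B_{z+\mathbf e_2}$ are lit. There is an event of probability at least $1-\alpha$ on which $B_z$ is lit at time $\Theta$. This event depends only on the rings and marks during $(0,\Theta]$ inside these three cells and on the two weak edges at $g_z$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that Lemma \ref{lem:life} holds with $\alpha/5$, and so that $(1-\varepsilon)^2\geq e^{-1/4}$. Let $k_m=\lceil e^{m/2}\rceil$ and $\Theta=k_m(m+1)\tau$. For large $m$ we have $\Theta\leq e^m\tau$.

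Consider the auxiliary system on the three cells which follows the error-free rule at every ring and treats all other sites as vacant. The lattice gas dominates it as long as there is no error in the three cells. Once $m$ is fixed, the probability of such an error before time $\Theta$ is at most $\alpha/5$ for large $\beta$. So it suffices to show that, in the auxiliary system, $B_z$ is lit at time $\Theta$ with probability at least $1-4\alpha/5$. Each of its cells dominates the restricted infection. If $B_z$ is lit initially, we are done by Lemma \ref{lem:life}.

Suppose instead that the other two cells are lit. Divide $(0,\Theta]$ into $k_m$ rounds of length $(m+1)\tau$. With probability at least $1-2\alpha/5$, both cells are lit at the start of every round.

Condition on the past up to the start of a round, and suppose that both are lit then. With probability at least $(1-\varepsilon)^{2m}\geq e^{-m/4}$, a sequence of $m$ successful moves in each cell carries a seed of $B_{z+\mathbf e_1}$ to its window $W_0$ or $W_1$, and a seed of $B_{z+\mathbf e_2}$ to its window $W_{m-1}$ or $W_m$. Here a seed that arrives early moves back and forth between the two windows. Both seeds are now centred in $Q_{20L}(g_z)$.

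In the remaining time $\tau$, require the following in the part of the three cells that lies in $Q_{20L}(g_z)$, including the two weak edges. There are no down rings and no closing marks, and all edges open during the first half. During the second half, up rings occur in an order that occupies $g_z+\mathbf e_1$ and $g_z+\mathbf e_2$, then $g_z$, and then all of $B_z\cap Q_{20L}(g_z)$. This has probability at least some $c>0$ that does not depend on $m$, and it creates a seed in the window $W_m$ of $B_z$.

Consequently, the probability that the two cells are lit at the start of every round, while $B_z$ is lit at the end of none, is at most $(1-ce^{-m/4})^{k_m}$. This is at most $\alpha/5$ for large $m$. Finally, apply Lemma \ref{lem:life} from the first end of a round at which $B_z$ is lit. It remains lit at time $\Theta$, except with probability $\alpha/5$.
\end{proof}

\subsection{Stability of the two phases}\label{sub:stable}

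\begin{proof}[Proof of Proposition \ref{prop:two}]
We apply Lemma \ref{lem:toom} twice in $\Z^3$, with $\alpha=1/20$ and the sets $A_1,A_2$ specified below. Let $\delta$ be the smaller of the two resulting constants; it is an absolute constant. Fix the cells, and hence $J$, by Lemma \ref{lem:repair} with $\alpha=\delta^4$.

Let $N$ be a large multiple of $a_1a_2$. We only consider cells with $z_3=\cdots=z_d=0$. We index them by $z\in\Z^2$, periodically with periods $N/a_1\leq N/a_2$. Put $D=N/a_1-3$ and $H=\lfloor e^D\rfloor$. Both sets $\cV$ below are periodic subsets of $\Z^2\times[0,H]$, and so are the sets $\cF$. Thus (T3) holds with $|\Gamma|\leq N^2(H+1)$, and $|\Gamma|e^{-2D}\leq1/20$ for large $N$.

\emph{The occupied phase.} Under $\P^+$, let
$$\cV=\{(z,n):1\leq n\leq H,\ B_z\text{ is not lit at time }n\Theta\}.$$
Let $\cF$ consist of those $(z,n)\in\cV$ for which, at time $(n-1)\Theta$, either $B_z$ is lit or both $B_{z+\mathbf e_1}$ and $B_{z+\mathbf e_2}$ are lit. All cells are lit at time $0$. So if $(z,n)\in\cV\setminus\cF$, then $(z,n-1)\in\cV$, and $(z+\mathbf e_i,n-1)\in\cV$ for some $i\in\{1,2\}$. This is (T1), with rank $n$ and
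$$A_1=\{(\mathbf e_1,-1),(\mathbf e_2,-1)\},\qquad A_2=\{(0,-1)\},\qquad\varphi(z,n)=2(z_1+z_2)+n.$$
A set $K$ of diameter at most $D$ contains at least $|K|/4$ points whose $z$-coordinates are congruent modulo $2$. For those with the same $n$, the triples of cells in Lemma \ref{lem:repair} are disjoint on the torus. Conditioning successively at the times $n\Theta$ gives $\P^+(K\subseteq\cF)\leq(\delta^4)^{|K|/4}$, which is (T2).

Hence $B$ is lit at time $H\Theta$ with probability at least $9/10$. The process is monotone and starts from its maximal state, so $\P^+(O_t)$ is nonincreasing in $t$. Therefore $\P^+(O_t)\geq9/10$ for all $t\leq H\Theta$.

\emph{The vacant phase.} Say that a cell is \textit{cleared} in a unit time interval if the following all hold. It has no up ring. Every edge touching it has a closing mark in the first half, and no opening mark in the whole interval. Each of its sites has a down ring in the second half. This event has positive probability, and in the absence of errors it leaves the cell empty.

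Choose an integer $\Theta'$ such that a given cell is cleared in at least one of $\Theta'$ consecutive unit intervals with probability at least $1-\delta^8/2$. Then choose $\beta_0\geq\beta_1$ such that, for $\beta\geq\beta_0$, a given cell has an error during a period of length $2\Theta'$ with probability at most $\delta^8/2$. Under $\P^-$, let
$$\cV=\{(z,n):0\leq n\leq H,\ B_z\text{ is nonempty at some time in }[n\Theta',(n+1)\Theta']\}.$$
Define the rank of $(z,n)$ as the first such time. By periodicity there are finitely many ranks. Put $(z,n)\in\cV$ in $\cF$ if $B_z$ has an error during $((n-1)\Theta',(n+1)\Theta']$, or if $n\geq1$ and $B_z$ is cleared in none of the unit intervals of $((n-1)\Theta',n\Theta']$.

Let $(z,n)\in\cV\setminus\cF$ have rank $t$. The cell $B_z$ is empty at some time $s\geq0$ in $[(n-1)\Theta',n\Theta']$, where $s=0$ if $n=0$. So it passes from empty to nonempty at some time in $(s,t]$, without an error. This can only happen at the gate, and only if $B_{z+\mathbf e_1}$ and $B_{z+\mathbf e_2}$ are both nonempty just before. Thus, for each $i=1,2$, one of the points $(z+\mathbf e_i,n)$ and $(z+\mathbf e_i,n-1)$ is in $\cV$ and has rank less than $t$. This is (T1), with
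$$A_i=\{(\mathbf e_i,0),(\mathbf e_i,-1)\},\qquad\varphi(z,n)=z_1-z_2.$$
A set $K$ of diameter at most $D$ contains at least $|K|/8$ points that are congruent modulo $2$ in all three coordinates. For these points, the conditions on errors and clearing involve disjoint sets of rings and marks. So $\P^-(K\subseteq\cF)\leq(\delta^8)^{|K|/8}$, which is (T2).

Hence $\P^-(O_t)\leq1/10$ for all $t\leq H\Theta'$. Since $H\min(\Theta,\Theta')\geq e^{cN}$ for some $c>0$ and all large $N$, the proof is complete.
\end{proof}

\section{Bounds on the threshold}\label{sec:bounds}

We now prove Theorem \ref{thm:threshold}, using the additive representation on $\Z^d$ with a stationary environment. For the lower bound we choose a time scale on which both sites and edges are refreshed. For the upper bound we observe that a path can go back and forth along one open edge until the neighbouring closed edges have had a second chance to open.

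\begin{proof}[Proof of the lower bound in Theorem \ref{thm:threshold}]
Let $K\geq1$, $\Delta=K\max(1,1/\lambda)$ and $I_k=((k-1)\Delta,k\Delta]$. For $k\geq2$, call $(x,k)$ \textit{good} if
\begin{itemize}
\item $x$ rings during $I_k$;
\item every edge at $x$ has a mark during $I_{k-1}$;
\item no edge at $x$ is open at a ring of either of its endpoints during $I_k$.
\end{itemize}
A given edge violates the last condition with probability at most $p\min(2\Delta,1+\lambda\Delta)\leq2Kp$. So $(x,k)$ is bad with probability at most $(2d+1)e^{-K}+4dKp$. Goodness depends only on the rings at $x$ and its neighbours during $I_k$, and on the marks of the edges at $x$ during $I_{k-1}\cup I_k$. The range of dependence is thus bounded, uniformly in $\lambda$. By the usual counting of self-avoiding walks, if $K$ is large and then $p$ is small, depending only on $d$, the bad points have no infinite $\ell^\infty$-connected component.

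If $(x,k)$ is good, a path can neither enter nor leave $x$ during $I_k$, and it cannot stay there throughout. So a path that crosses all of $I_k$ visits, during $I_k$, only sites $x$ for which $(x,k)$ is bad. Survival of the infection would give an infinite component of bad points. It therefore dies out for all sufficiently small $p$, uniformly in $\lambda$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:threshold}]
Let $p\in[p_c/2,p_c]$; this is a compact subinterval of $(0,1)$ since $d\geq2$. Reverse time, which preserves the law of the rings and of the stationary environment. Paths now wait for the next ring of their site and then cross an open edge. Suppose that such paths from the origin reach infinitely many sites with positive probability. By \eqref{eq:speed} they then exist for all times, so $\rho_t$ does not tend to $0$. By Proposition \ref{prop:sharp}, this implies $p\geq p_*(\lambda)$.

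Condition on all the rings. We explore a set of reached sites, processing them in the order in which they are found. At the origin, we test all edges at the time of its first ring, and declare the endpoints of the open ones reached. Every reached site $x\neq0$ has a parent $w$ and an arrival time $t_0$. The edge $wx$ is known to be open at time $t_0$, and has not been examined at any later time.

To process $x$, let $t_1$ be the first ring of $x$ after $t_0$, let $t_2$ be the first ring of $w$ after $t_1$, and continue alternately. Let $j$ be the smallest odd index with $t_j>t_1+1/\lambda$. Let $A_x$ be the event that $wx$ is open at the times $t_1,\ldots,t_{j-1}$. On $A_x$, a path goes back and forth along $wx$ and can leave $x$ at time $t_j$. Given the exploration so far,
$$\P(A_x)\geq p\cdot e^{-1}\cdot p.$$
Indeed, $wx$ is open at time $t_1$ with probability at least $p$, and it is not resampled in $[t_1,t_1+1/\lambda]$ with probability $e^{-1}$. Of the times involved, only $t_{j-1}$ can lie beyond this interval, and the edge is then open at $t_{j-1}$ with conditional probability at least $p$.

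Now test, at time $t_1$, each edge from $x$ to a site not yet reached. If $A_x$ occurs, test again at time $t_j$ those that were found closed. When a test finds an open edge, its other endpoint is reached, with parent $x$ and arrival time equal to the time of the test.

The tested edges have not been examined before, and are independent of $A_x$. On $A_x^c$, they succeed independently with probability $p$. On $A_x$, they succeed independently with probability at least $p+p(1-p)(1-e^{-1})$. There are only finitely many nonconstant increasing events on at most $2d$ coordinates. For each of them, the probability under a product measure has a derivative in the density that is bounded above, and is bounded below by a positive constant on compact subsets of $(0,1)$. Hence there is $\gamma=\gamma(d)>0$ such that, given the past, the successes at $x$ stochastically dominate independent trials of probability $p+\gamma$. This holds for all $\lambda$ and all $p\in[p_c/2,p_c]$.

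It follows that the reached set dominates the cluster of the origin in a bond percolation with density $p$ on the edges at the origin and density $p+\gamma$ elsewhere. That cluster is infinite with positive probability if $p+\gamma>p_c$. Therefore $p_*(\lambda)\leq\max(p_c/2,p_c-\gamma)$ for every $\lambda>0$.
\end{proof}

\appendix

\section{Proofs of the two general estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:osss}]
Let $X'$ be an independent copy of $X=(X_i)$. Let $i_1,\ldots,i_s$ be the distinct indices queried when the algorithm is run on $X$. Obtain $X^j$ from $X$ by replacing the coordinates $i_1,\ldots,i_j$ with those of $X'$. Then $X^s$ has the law of $X$ and is independent of $g(X)$. Hence
$$\Cov(f,g)=\E\big[g(X)\big(f(X^0)-f(X^s)\big)\big]\leq\sum_{j\geq1}\P\big(j\leq s,\ f(X^{j-1})\neq f(X^j)\big).$$
The answers to the first $j-1$ queries determine whether $j\leq s$, and if so they determine $i_j$. Given these answers, $X^{j-1}$ has the law of $X$, and $X^j$ is obtained from it by resampling the coordinate $i_j$. The right-hand side therefore equals $\sum_j\sum_i\P(j\leq s,\,i_j=i)\Inf_i=\sum_i\delta_i\Inf_i$.
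\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:toom}]
Suppose that $w\in\cV$. A \textit{contour} is a closed walk in $\cV$ from $w$ to $w$, with steps in $\pm(A_1\cup A_2)$, in which $s\geq1$ positions are designated as \textit{sinks} and $s-1$ positions as \textit{forks}. We require that
\begin{itemize}
\item the sinks are at distinct points of $\cV$;
\item exactly one fork lies strictly between any two consecutive sinks;
\item every step that is not adjacent to a fork increases $\varphi$ by at least $1$.
\end{itemize}
The walk of length $0$ with one sink is a contour.

Suppose that a contour has a sink at a point $u\notin\cF$. By (T1), choose $u_i\in\cV\cap(u+A_i)$ of smaller rank, for $i=1,2$. Replace this position by the walk
$$u,\ u_1,\ u,\ u_2,\ u,$$
in which $u_1$ and $u_2$ are sinks and the middle $u$ is a fork. The first and last of the four new steps increase $\varphi$ by at least $1$, and the other two are adjacent to the fork. As long as two sinks are at the same point, delete the part of the walk between them and merge them into one sink. Each deletion removes equal numbers of sinks and forks, and the result is again a contour.

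Relabel the finitely many ranks as $0,1,2,\ldots$ in increasing order. The sum of $3^{\mathrm{rank}}$ over the sinks strictly decreases at each stage. So the procedure ends, with a contour all of whose sinks are in $\cF$.

Let $\ell$ be the length of this contour, and let $M$ be the maximum of $|\varphi|$ on $A_1\cup A_2$. The increments of $\varphi$ sum to zero, and at most $2(s-1)$ steps are adjacent to forks. Hence $\ell-2(s-1)\leq2(s-1)M$, that is,
$$s\geq1+\ell/C_0,\qquad C_0=2(M+1).$$
There are at most $2\cdot54^\ell$ ways to choose a walk of length $\ell$ from a given point together with a set of its positions. By (T2), the probability that such a contour exists with $\ell\leq D$ is at most $\sum_{\ell\geq0}2\cdot54^\ell\delta^{1+\ell/C_0}$. This is at most $\alpha$ for small $\delta$.

If $\ell>D$, regard the walk as a cycle. By averaging, some arc of $D$ consecutive positions contains at least $D/C_0$ sinks. Shifting the arc forwards, we may assume that it starts at a sink. By (T3), we may translate it so that it starts in $\Gamma$, with its sinks still in $\cF$. By (T2), the probability that such an arc exists is at most $|\Gamma|\,54^D\delta^{D/C_0}$. This is at most $|\Gamma|e^{-2D}$ for small $\delta$.
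\end{proof}

\end{document}
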